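\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Every space group as a ground state of the unified gradient theory of phase transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that an isotropic free energy of one scalar order parameter and its first two derivatives can produce any crystal symmetry. For each of the 17 plane groups and 230 space groups we construct a weak local coupling that drives a first-order transition from the uniform state to a periodic state with exactly this symmetry. The periodic state is proved to be the unique ground state, up to rigid motions, among all distributions of the order parameter, periodic or not. It persists under all small isotropic changes of the free energy, which can therefore be taken polynomial and convex in the second derivatives. The construction applies, in any dimension $d\ge2$, to every periodic single-wavelength pattern that has a nondegenerate critical point with distinct Hessian eigenvalues.
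\end{abstract}

\maketitle

In the Landau theory the phases of a continuous medium are distinguished by an order parameter, and the equilibrium phase minimizes the free energy \cite{Lan}. If the order parameter is a scalar $\varphi(x)$ and the medium is isotropic, the free energy singles out neither a point nor a direction. Any crystalline order then has to appear spontaneously.

The standard density $|\nabla\varphi|^2+(\varphi^2-1)^2$ has only uniform ground states. More generally, an isotropic density $f(\varphi,\nabla\varphi)$ that is convex in the gradient satisfies $f(\varphi,\nabla\varphi)\ge f(\varphi,0)$, so it never favors a modulation. Second derivatives are needed, as in the gradient theory of Aviles and Giga \cite{AG}. Lev and Zagorodny \cite{LZ} united the two theories in the density
\begin{equation}\label{LZ}
\begin{split}
f={}&a|\nabla\varphi|^2+b(\varphi^2-1)^2+m|\nabla\nabla\varphi|^2\\
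&+n(|\nabla\varphi|^2-1)^2+c\varphi^2|\nabla\varphi|^2 .
\end{split}
\end{equation}
They sought relations among the coefficients under which several one-dimensional profiles solve the Euler--Lagrange equation. Such relations do not make a profile a minimum, and a general change of the coefficients destroys them.

Nonlinear gradient terms have also been used to select lattices in phase-field crystal models \cite{Wu}. Derivatives of high order \cite{Wang} and three-point correlations \cite{Als} give further structures. These studies rest on few-mode approximations and simulations. Stationary states with prescribed space groups have been constructed rigorously for the Ohta--Kawasaki model \cite{BW}. Proofs of global minimality concern particular structures: periodic minimizers on the line \cite{LM}, simple lattices of particles \cite{Sut,The,FT}, and lamellae in isotropic nonlocal models \cite{DR,Reg}. A proof for the planar Wigner crystal has recently been announced \cite{MS}. We know of no earlier proof that a local isotropic theory of one scalar field can have a ground state with an arbitrary space group.

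Our aim is to solve the problem of Ref.~\cite{LZ}, the choice of a coupling that realizes a given structure, for arbitrary crystal symmetry and for true ground states. The main idea is that an analytic function can be recognized from its first two derivatives near a single critical point. The coupling penalizes wrong critical points and rewards the right one. The quadratic part of the free energy then propagates the pattern through the whole space.

If $a-2n+c<0<m$, a shift of $\varphi$ by its uniform value and a rescaling bring (\ref{LZ}), up to a constant, to the form
\begin{equation}\label{ft}
f_\tau=|\nabla\nabla\varphi|^2-2|\nabla\varphi|^2+(1+\tau)\varphi^2+W(j\varphi),
\end{equation}
where $j\varphi=(\varphi,\nabla\varphi,\nabla\nabla\varphi)$ and $\tau$ is the reduced temperature. The choice $W\propto\varphi^4$ gives the Brazovskii and Swift--Hohenberg model \cite{Bra,SH}. We allow any \emph{isotropic} function $W$ of the jet $z=(u,p,H)$, that is, one invariant under $z\mapsto(u,Rp,RHR^T)$ for $R\in O(d)$. The letters $a,b,c,m,n$ are free from here on.

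A \emph{copy} of a function is its composition with a rigid motion, reflections included. A critical point is \emph{simple} if the eigenvalues of the Hessian there are nonzero and distinct. Brackets $\langle\cdot\rangle$ denote the spatial mean. For $i\in\mathbb Z^d$ let $Q_i=i+(-1,1)^d$, and let $\|\cdot\|_Q$ be the norm of $H^2(Q)$. We admit all distributions with $\sup_i\|\varphi\|_{Q_i}<\infty$.

A periodic function $\varphi_*$ is called the \emph{unique ground state} of a density $F$ if, for some $c>0$ and all admissible $\varphi$,
\begin{equation}\label{gs}
\int_{[0,N]^d}\!F(j\varphi)\ge eN^d+c\sum_i\min(D_i^2,1)-O(N^{d-1}).
\end{equation}
Here $e=\langle F(j\varphi_*)\rangle$, the sum runs over the integer points of the cube, and $D_i$ is the distance in $H^2(Q_i)$ from $\varphi$ to the set of copies of $\varphi_*$. So a distribution of least energy per volume is locally as close as we please to a copy of $\varphi_*$, outside a set of zero density. If it is periodic, the sequence $D_i$ is almost periodic and hence vanishes identically.

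The result is as follows. Let $d\ge2$, and let $\varphi_0$ be a periodic solution of $\Delta\varphi_0+\varphi_0=0$ in $\mathbb R^d$ with a simple critical point. Let $\Gamma$ be its full symmetry group. Fix $r>\max|j\varphi_0|$ and $0<\varepsilon<1$. Then there are $\tau_c>0$ and a smooth isotropic $W$, vanishing near $z=0$ and with $\|W''\|_\infty\le\varepsilon$, that have the properties (A)--(C).

(A) For $\tau>\tau_c$ the ground state is $\varphi=0$. The energy in $[0,N]^d$ is at least $(\tau-\tau_c)\int\varphi^2-O(N^{d-1})$.

(B) For $0\le\tau<\tau_c$ the unique ground state is a crystal $U(Ax)$, where $A$ is a matrix and $|A-I|+\|U-\varphi_0\|_{C^2}<\varepsilon$. Its full symmetry group is $A^{-1}\Gamma A$. For small $\varepsilon$ the order parameter therefore jumps at $\tau_c$.

(C) For each $0\le\tau<\tau_c$ there is $\varepsilon'>0$ such that the conclusion of (B) holds for every continuous isotropic $F$ with
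\begin{equation}\label{open}
F\ge f_\tau-\varepsilon',\qquad \|F-f_\tau\|_{C^{10}(|z|\le2r)}\le\varepsilon' .
\end{equation}
This class contains polynomials that are uniformly convex in $\nabla\nabla\varphi$.

(D) For $d=2,3$ every crystallographic group is, up to affine equivalence, the group $\Gamma$ of such a $\varphi_0$.

Mirror images have equal energies, so the two members of an enantiomorphic pair occur together. We now prove these statements. Below, $V(x)=a+\Omega x$ with $\Omega^T=-\Omega$ is an infinitesimal rigid motion, $e^V$ is its flow at time one, and $|V|$ is its maximum on the cube under consideration.

\textit{a) Construction of the coupling}

i) Suppose that $H$ has eigenvalues $\lambda_1<\dots<\lambda_d$ and unit eigenvectors $e_a$. Put
\[
\xi=(u,\lambda_1,\dots,\lambda_d),\qquad q_a=p\cdot e_a .
\]
These are the usual second-order invariants \cite{KL}, and each $q_a$ is defined up to sign. Near a simple critical point of an analytic $\varphi$ the $e_a$ can be chosen analytic, and the map $x\mapsto q(j\varphi(x))$ is invertible. Hence $\xi=\Xi_\varphi(q)$ with $\Xi_\varphi$ analytic near $q=0$. We call $\Xi_\varphi$ the signature, after the method of Cartan \cite{Olv}.

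We claim that analytic functions $\varphi$, $\tilde\varphi$ with the same signature are copies of each other. Move both critical points to the origin and both frames to the coordinate axes. The two jets at the origin then coincide. Suppose that $\tilde\varphi-\varphi$ has a lowest nonzero Taylor part $w$, homogeneous of degree $n\ge3$. First-order perturbation theory gives
\begin{gather*}
\tilde\lambda_a(x)-\lambda_a(x)=\partial_a^2w+O(|x|^{n-1}),\\
\tilde q_a(x)-q_a(x)=s_a+O(|x|^n),\\
s_a=\partial_aw+\sum_{b\ne a}\frac{\lambda_bx_b\,\partial_a\partial_bw}{\lambda_a-\lambda_b},
\end{gather*}
where $\lambda_a$ without an argument is the value at the origin. The point $\tilde x$ with $\tilde q(\tilde x)=q(x)$ is therefore
\[
\tilde x_a=x_a-s_a/\lambda_a+O(|x|^n).
\]
The equalities $\tilde\lambda_a(\tilde x)=\lambda_a(x)$ give $\partial_a^2w=0$ for every $a$. The terms of degree $n$ in $\tilde\varphi(\tilde x)=\varphi(x)$ give
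\begin{align*}
0&=w-\sum_ax_as_a=(1-n)w+\sum_{a<b}x_ax_b\partial_a\partial_bw\\
&=\tfrac12(n-1)(n-2)\,w .
\end{align*}
Here we paired the terms $(a,b)$ and $(b,a)$ and used Euler's identity. Thus $w=0$, and the claim follows.

There is also an infinitesimal version. If $w$ is analytic and $\partial_t\Xi_{\varphi+tw}=0$ at $t=0$, then $w=V\cdot\nabla\varphi$ for some $V$. Indeed, the functions $V\cdot\nabla\varphi$ satisfy the hypothesis. Since the critical point is simple, there is exactly one $V$ whose subtraction makes $\nabla w$ and the off-diagonal part of $\nabla\nabla w$ vanish at the origin. The hypothesis at $q=0$ then gives $w=O(|x|^3)$, and the above computation, to first order in $t$, gives $w=0$. The uniqueness of $V$ also shows that $V\cdot\nabla\varphi\equiv0$ only for $V=0$. In particular $\Gamma$ is discrete.

ii) Let $\mathcal O$ be the $O(d)$ orbit of the jet of $\varphi_0$ at its simple critical point. Points at which a jet lies in $\mathcal O$ will be called key points. The function $\varphi_0$ has finitely many of them per cell. Let $\mathcal F$ be the finite set of its distinct signatures at key points, with all choices of signs. Define
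\begin{equation}\label{P}
P(z)=\omega(z)\prod_{\Xi\in\mathcal F}|\xi-\Xi(q)|^2+\beta(|z|^2).
\end{equation}
Here $\omega\ge0$ is smooth, isotropic, and positive exactly on a small neighborhood $\mathcal V$ of $\mathcal O$. The smooth function $\beta\ge0$ vanishes exactly on $[0,r^2]$, and $\beta(t)=t$ for large $t$.

The product does not depend on the signs of the $q_a$. So $P$ is smooth, isotropic and nonnegative. It vanishes near $z=0$, satisfies $P\ge|z|^2-C$, and has bounded derivatives of every order above the first. If $\mathcal V$ is small, $j\varphi_0$ enters it only near key points, where one factor is zero. Hence $P(j\varphi_0)\equiv0$. Fix $\alpha>0$ with $\alpha\|P''\|_\infty\le\varepsilon/2$, and put
\begin{equation}\label{f0}
f_0=(u+\operatorname{tr}H)^2+\alpha P(z).
\end{equation}

Let $M_0$ be the set of copies of $\varphi_0$. Choose an integer $L\ge3$ such that every element of $M_0$ has a key point in $[2-L,L-2]^d$, and put $B_i=i+(-L,L)^d$.

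iii) Let $Z$ be the set of functions $v$ on $B_0$ with $f_0(jv)\equiv0$. They solve $\Delta v+v=0$ and obey $|jv|\le r$. So they are analytic, and $Z$ is compact in $C^\infty_{\rm loc}(B_0)$. Suppose $v\in Z$ has a critical point with jet in $\mathcal V$. Then the product in (\ref{P}) vanishes near that point, and by analyticity one factor vanishes identically. By i), $v\in M_0$.

Consequently there is $\eta_0>0$ such that every $v\in Z\setminus M_0$ satisfies
\begin{equation}\label{iso}
\begin{gathered}
\operatorname{dist}(jv(x),\mathcal O)\ge3\eta_0\quad\text{on }[1-L,L-1]^d,\\
\|v-m\|_{Q_0}\ge\eta_0\quad\text{for all }m\in M_0 .
\end{gathered}
\end{equation}
Otherwise some sequence in $Z\setminus M_0$ would converge to a function with a key point in $[1-L,L-1]^d$. (If the second inequality fails, the limit agrees with an element of $M_0$ on $Q_0$, hence on $B_0$.) A nondegenerate critical point persists along the sequence, so its terms would eventually lie in $M_0$. We denote by $\mathcal U$ the $\eta_0$-neighborhood of $\mathcal O$, and take $\eta_0<1$ so small that $0\notin\overline{\mathcal U}$.

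iv) The only zero modes of $m\in M_0$ are rigid motions:
\begin{equation}\label{ker}
f_0''(jm)(jw,jw)\equiv0\ \text{ on }B_0\ \Longrightarrow\ w=V\cdot\nabla m .
\end{equation}
Both terms of (\ref{f0}) contribute nonnegatively to this form. The first gives $\Delta w+w=0$, so $w$ is analytic. Near a key point, the coefficient of $t^2$ in $P(jm+t\,jw)$ is
\[
\omega\,|\partial_t\Xi_{m+tw}(q)|^2\prod_{\Xi\ne\Xi_m}|\Xi_m(q)-\Xi(q)|^2 .
\]
The product is nonzero on a dense set, so the infinitesimal version of i) proves (\ref{ker}).

We need a quantitative form of this. For every $\varepsilon_1>0$ there are $C_*$ and $\eta_1>0$ such that, for $m\in M_0$ and $\|w\|_{B_0}\le\eta_1$,
\begin{equation}\label{korn}
\begin{split}
\min_V\|w-V\cdot\nabla m\|^2_{Q_0}\le{}&C_*\int_{B_0}f_0(jm+jw)\\
&+\varepsilon_1\|w\|_{B_0}^2 .
\end{split}
\end{equation}
If not, there are $m_n\to m$ and $w_n\to0$ that violate (\ref{korn}) with $C_*=n$. Then $\int f_0(jm_n+jw_n)=o(\|w_n\|^2_{B_0})$. The functions $\hat w_n=w_n/\|w_n\|_{B_0}$ satisfy $\Delta\hat w_n+\hat w_n\to0$ in $L^2(B_0)$. By interior elliptic estimates a subsequence converges in $H^2_{\rm loc}(B_0)$, and Fatou's lemma shows that the limit satisfies the hypothesis of (\ref{ker}). So the limit equals $V\cdot\nabla m$. This is impossible, because on $Q_0$ the squared distance from $\hat w_n$ to the functions $V\cdot\nabla m_n$ exceeds $\varepsilon_1$.

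\textit{b) Periodic solutions}

Now let $f=f_0+g$, where $g$ is any isotropic function with small norm $\delta=\|g\|_{C^{10}}$. Constants $C$ below do not depend on $g$.

i) Let $G$ be the point group of $\Gamma$. We seek a solution $\varphi_g(x)=U(Ax)$, where $U$ is $\Gamma$-invariant and $A$ is symmetric and commutes with $G$. We require $U$ to be orthogonal to $a\cdot\nabla\varphi_0$ for all vectors $a$ fixed by $G$. The mean energy is
\[
\mathcal E(U,A)=\langle f(U,A\nabla U,A\nabla\nabla U A)\rangle .
\]
For $g=0$ it has a minimum at $(\varphi_0,I)$, and this minimum is nondegenerate. Indeed, suppose that the second variation vanishes on $(\dot U,\dot A)$. The kernel of $f_0''(j\varphi_0)$ contains the derivatives of $j\varphi_0$, so (\ref{ker}) applies to $w=\dot U+(\dot Ax)\cdot\nabla\varphi_0$. It gives $\dot U=(a+\Omega x-\dot Ax)\cdot\nabla\varphi_0$. Periodicity forces $\dot A=\Omega$, so both matrices vanish. Invariance of $\dot U$ shows that $G$ fixes $a$, and the orthogonality condition gives $a=0$.

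The linearized problem is symmetric, of fourth order and elliptic, since $P''\ge0$ wherever $P=0$. It is therefore invertible from $C^{6,1/2}$ to $C^{2,1/2}$. The implicit function theorem yields a critical point, continuous in $g$, with
\begin{equation}\label{close}
|A-I|+\|U-\varphi_0\|_{C^6}\le C\delta .
\end{equation}
The orthogonality condition could leave a term $a\cdot\nabla\varphi_0$ in the equation. Testing with $a\cdot\nabla U$ and using translation invariance shows that $a=0$. Thus $\varphi_g$ solves the Euler--Lagrange equation
\begin{equation}\label{EL}
f_u-\partial_af_{p_a}+\partial_a\partial_bf_{H_{ab}}=0 ,
\end{equation}
with summation over repeated indices.

The derivative of the mean energy with respect to a linear deformation of $\varphi_g$ is the mean stress
\[
\Sigma_{ab}=\langle f_{p_a}\partial_b\varphi_g+2f_{H_{ac}}\partial_c\partial_b\varphi_g\rangle .
\]
It is symmetric by isotropy, and it commutes with $G$. Stationarity in the direction $\dot A=A\Sigma+\Sigma A$ gives $\operatorname{tr}\Sigma^2+\operatorname{tr}(A^{-1}\Sigma A\Sigma)=0$. Both terms are nonnegative, so $\Sigma=0$.

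Since $f_0$ and $f_0'$ vanish on $j\varphi_0$, the functions $f(j\varphi_g)$ and $f'(j\varphi_g)$ are $O(\delta)$ in $C^4$, and
\begin{equation}\label{eg}
e_g=\langle f(j\varphi_g)\rangle=\langle g(j\varphi_0)\rangle+O(\delta^2).
\end{equation}

ii) Let $M$ be the set of copies of $\varphi_g$. If $\delta$ is small and $m,m'\in M$ are close in $L^2$ on a unit cube, then for a unique small $V$
\begin{equation}\label{emb}
m'=m\circ e^V,\qquad |V|\le C\|m-m'\|_{L^2}.
\end{equation}
To see this, write $m=\varphi_g\circ\rho$ and $m'=\varphi_g\circ\rho'$, with the rigid motions $\rho,\rho'$ made bounded by lattice translations. Let $\delta$ and $\|m-m'\|_{L^2}$ tend to zero along a sequence. By analyticity of $\varphi_0$, the limits of $\rho$ and $\rho'$ differ by an element of $\Gamma$. After multiplying $\rho'$ by the corresponding element of $A^{-1}\Gamma A$, we have $\rho'=\rho e^V$ with $V\to0$. Then $m'-m=V\cdot\nabla m+O(|V|^2)$, and $\|V\cdot\nabla m\|_{L^2}\ge c|V|$ by a)\,i). This proves (\ref{emb}).

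For $m=m'$ the same argument shows that the symmetry group of $\varphi_g$ is exactly $A^{-1}\Gamma A$. It also shows that a function with all $D_i=0$ is a single copy of $\varphi_g$.

\textit{c) Arbitrary distributions}

Let $\varphi$ first have period $N$ in each coordinate, and let all sums and integrals run over one period. Let $m_i\in M$ be nearest to $\varphi$ in $H^2(Q_i)$, chosen periodically in $i$. Put $D_i=\|\varphi-m_i\|_{Q_i}$ and $\zeta_i=j\varphi-jm_i$. Call $i$ good if $D_i<\eta$ and bad otherwise; the small number $\eta<\eta_0$ is fixed below. Such local fitting is familiar from the theory of crystal defects \cite{LuM}.

Let $\chi_i\ge0$ be a smooth partition of unity formed by translates of one function, with $\chi_i$ supported in $Q_i$. A prime on a sum restricts it to good indices. Put
\begin{gather*}
\theta={\sum_i}'\chi_i,\qquad \mathcal D={\sum_i}'D_i^2,\\
\mathcal M=\int_{\{j\varphi\in\mathcal U\}}(1-\theta).
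\end{gather*}
Let $\mathcal N$ be the number of good indices with a bad neighbor, where neighbors are at distance one in the maximum norm. For good neighbors $i,k$, formula (\ref{emb}) gives $m_i=m_k\circ e^{V_{ik}}$ with $|V_{ik}|\le C(D_i+D_k)$.

We split the density into its linear part at $m_i$ and a remainder:
\begin{gather*}
f(j\varphi)=\ell_{m_i}+T_i,\\
\ell_m=f(jm)+f'(jm)(j\varphi-jm).
\end{gather*}

i) We first show that the linear part contributes only at second order:
\begin{equation}\label{lin}
\Big|{\sum_i}'\int\chi_i(\ell_{m_i}-e_g)\Big|\le C\delta(\mathcal D+\mathcal N).
\end{equation}
This plays the role of the null Lagrangians used in other proofs of crystallization \cite{MS}. For $m\in M$ define the vector fields
\begin{gather*}
\mathbf K_m=\nabla\Delta^{-1}(f(jm)-e_g),\\
J^a_m[w]=(f_{p_a}-\partial_bf_{H_{ab}})w+f_{H_{ab}}\partial_bw,\\
\mathbf X_m=\mathbf K_m+\mathbf J_m[\varphi-m].
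\end{gather*}
The derivatives of $f$ are taken at $jm$, and $\Delta^{-1}$ acts on periodic functions of zero mean. By (\ref{EL}), $\operatorname{div}\mathbf J_m[w]=f'(jm)\,jw$. Hence $\operatorname{div}\mathbf X_m=\ell_m-e_g$.

Along $m_t=m\circ e^{tV}$ we have
\begin{gather*}
\partial_t\ell_{m_t}=[\partial_tf'(jm_t)](j\varphi-jm_t),\\
\partial_t\mathbf X_{m_t}=\mathbf S_{m_t}[V]+(\partial_t\mathbf J_{m_t})[\varphi-m_t],
\end{gather*}
where
\[
\mathbf S_m[V]=(V\cdot\nabla)\mathbf K_m-(\mathbf K_m\cdot\nabla)V-\mathbf J_m[V\cdot\nabla m].
\]
All coefficients here are $O(\delta)$, together with their derivatives along $M$. So for $m'=m\circ e^V$,
\begin{equation}\label{var}
\begin{split}
|\ell_{m'}-\ell_m|&+|\mathbf X_{m'}-\mathbf X_m-\mathbf S_m[V]|\\
&\le C\delta|V|\,(|V|+|j\varphi-jm|).
\end{split}
\end{equation}

Isotropy gives $f'(jm)\,j(V\cdot\nabla m)=V\cdot\nabla f(jm)$, and therefore $\operatorname{div}\mathbf S_m[V]=0$. For constant $V$ the field $\mathbf S_m[V]$ is periodic, and its mean is zero because $\Sigma=0$. These facts provide an antisymmetric potential,
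\begin{equation}\label{pot}
S_m^a[V]=\partial_bY_m^{ab}[V].
\end{equation}
Indeed, a periodic solenoidal field $\mathbf E$ of zero mean satisfies $E^a=\partial_b\Delta^{-1}(\partial_bE^a-\partial_aE^b)$. For constant $V$ this gives $S^a_m[V]=\partial_b(y^{abc}V_c)$, with $y$ periodic and antisymmetric in $a,b$. For general $V$ the difference of the two sides is a periodic solenoidal field $t^{abc}\partial_bV_c$, with $t$ antisymmetric in $b,c$. Its oscillating part is treated like $\mathbf E$. Its mean part equals
\[
\partial_b\big[\langle t^{abc}-t^{bac}-t^{cab}\rangle V_c\big],
\]
which is Belinfante's formula \cite{Bel}. This proves (\ref{pot}).

The potential is linear in $V$, is determined by $m$, and moves rigidly with $m$. So it is $O(\delta|V|)$, and it changes by $O(\delta|V||V'|)$ when $m$ is replaced by $m\circ e^{V'}$. Write $Y_{ik}=Y_{m_k}[V_{ik}]$ and $\mathbf X_i=\mathbf X_{m_i}$.

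The fields $1-\theta$ and $\nabla\theta$ meet the supports of good $\chi_i$ in only $O(\mathcal N)$ cells, and $\mathbf X_i$ is $O(\delta)$ in $L^1(Q_i)$. Hence the sum in (\ref{lin}) equals
\begin{align*}
&-{\sum_i}'\int\nabla\chi_i\cdot\mathbf X_i\\
&\quad=-{\sum_{i,k}}'\int\chi_k\nabla\chi_i\cdot(\mathbf X_i-\mathbf X_k)+O(\delta\mathcal N)\\
&\quad={\sum_{i,k}}'\int Y_{ik}^{ab}\,\partial_a\chi_i\,\partial_b\chi_k+O(\delta\mathcal D+\delta\mathcal N).
\end{align*}
The last step uses (\ref{var}), (\ref{pot}) and the antisymmetry of $Y$.

Consider a unit cell with all corners good, and let $o$ be one of them. Up to quadratic terms, $V_{ik}=V_{io}-V_{ko}$. So $Y_{ik}=Y_{io}-Y_{ko}$ up to $C\delta$ times the sum of $D^2$ over the corners. The terms $Y_{io}$ and $Y_{ko}$ drop out, because $\sum_k\nabla\chi_k=0$. The other cells contribute $O(\delta\mathcal N)$. This proves (\ref{lin}).

ii) Next we estimate the remainder. By (\ref{close}) there is $m_i^0\in M_0$ within $C\delta$ of $m_i$ in $C^3(B_i)$. Since $f_0'''$ is bounded and $|g''|\le C\delta$, Taylor's formula gives
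\begin{equation}\label{T}
|T_i-f_0(jm_i^0+\zeta_i)|\le C_1\delta|\zeta_i|^2\quad\text{on }B_i .
\end{equation}
Hence the density
\[
\mathcal T={\sum_i}'\chi_i\big(T_i+C_1\delta|\zeta_i|^2\big)+(1-\theta)f_0(j\varphi)
\]
is nonnegative. As $|\ell_{m_i}|\le C\delta(1+|\zeta_i|)$, we also have
\begin{equation}\label{Tf}
\int_{B_i}\mathcal T\ge\int_{B_i}f_0(j\varphi)-C\delta .
\end{equation}
We claim that for suitable $\eta$ and all small $\delta$
\begin{equation}\label{pei}
\mathcal N+\mathcal M+\mathcal D\le C\int\mathcal T .
\end{equation}
This is a Peierls condition \cite{PS} that includes the elastic energy.

On $B_0$ write $\varphi=v+w$, where $w$ is the convolution of $\Delta\varphi+\varphi$, restricted to $B_0$, with a real fundamental solution of $\Delta+1$. Then
\[
\Delta v+v=0,\qquad \|w\|_{B_0}^2\le C\int_{B_0}f_0(j\varphi).
\]
Suppose that the last integral and $\delta$ tend to zero along a sequence. Since $P\ge|z|^2-C$, the functions $v$ are bounded in $H^2(B_0)$. A subsequence converges in $C^\infty_{\rm loc}$, and by Fatou's lemma the limit lies in $Z$.

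If the index $0$ is good along the sequence, the limit lies in $M_0$ by (\ref{iso}). Then no neighbor of $0$ can be bad along the sequence. Thus a good index $i$ with a bad neighbor has $\int_{B_i}f_0\ge c(\eta)>0$. With (\ref{Tf}) this bounds $\mathcal N$.

If the index $0$ is bad along the sequence, the limit is not in $M_0$. By (\ref{iso}), $jv$ eventually stays at distance at least $\eta_0$ from $\mathcal U$ on $Q_0$. Chebyshev's inequality for $jw$ then shows that, for bad $i$,
\[
|\{x\in Q_i:j\varphi\in\mathcal U\}|\le C(\eta)\int_{B_i}f_0(j\varphi)
\]
whenever the integral is small. When it is not small, the inequality is trivial. If no good index lies within distance $L$ of $i$, then $f_0(j\varphi)=\mathcal T$ on $B_i$. The other bad indices number at most $C\mathcal N$. This bounds $\mathcal M$.

Likewise, the good indices within distance $L$ of a bad one contribute at most $C\mathcal N$ to $\mathcal D$. For any other good $i$, put $d_i^2=\sum_{|k-i|\le L}D_k^2$ and $w=\varphi-m_i$. Chaining (\ref{emb}) gives $\|w\|_{B_i}\le Cd_i$. Since $T_i-T_k=\ell_{m_k}-\ell_{m_i}$, formulas (\ref{T}) and (\ref{var}) give
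\[
\int_{B_i}f_0(jm_i^0+jw)\le\int_{B_i}\mathcal T+C\delta d_i^2 .
\]
Apply (\ref{korn}) to $m_i^0$ and $w$. The minimizing $V$ satisfies $|V|\le Cd_i$, and in $H^2(Q_i)$
\[
m_i\circ e^V=m_i+V\cdot\nabla m_i^0+O(\delta|V|+|V|^2).
\]
Using this element of $M$ as a competitor for $D_i$, we get
\[
D_i^2\le2C_*\int_{B_i}\mathcal T+C(\varepsilon_1+\eta^2+C_*\delta+\delta^2)\,d_i^2 ,
\]
with $C$ independent of $\varepsilon_1$ and $\eta$. Choose $\varepsilon_1$ small, then $\eta$ small enough also to ensure $Cd_i\le\eta_1$, and finally $\delta$ small. After summation over $i$ the last term is at most $\mathcal D/2$. This proves (\ref{pei}).

iii) Let $\mu=\inf_{z\notin\mathcal U}g(z)$, and let $n_{\rm good}$ and $n_{\rm bad}$ count the indices of each kind. Since $\int\chi_i=1$, formulas (\ref{lin}) and (\ref{pei}) give, for small $\delta$,
\begin{equation}\label{main}
\begin{split}
\int f(j\varphi)&\ge e_gn_{\rm good}+\mu n_{\rm bad}+\int\mathcal T\\
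&\qquad-C\delta(\mathcal D+\mathcal N+\mathcal M)\\
&\ge e_gn_{\rm good}+\mu n_{\rm bad}+c\mathcal D .
\end{split}
\end{equation}
On periodic functions $f$ has the same integral as
\[
f_*=|H|^2-2|p|^2+u^2+\alpha P+g .
\]
Any admissible $\varphi$ can be cut off in a unit layer at the boundary of $[0,N]^d$ and continued periodically. This changes $\int f_*$ by $O(N^{d-1})$ and affects only $O(N^{d-1})$ of the $D_i$.

We arrive at the following comparison principle. Let $F\ge f_*$, with equality for $|z|\le r$. If $e_g<\mu$, then (\ref{gs}) holds, so $\varphi_g$ is the unique ground state of $F$. If $e_g=\mu=0$, then $\int F(j\varphi)\ge-O(N^{d-1})$.

\textit{d) Phase transition}

i) Let $\Phi\ge0$ be smooth, isotropic, supported in $\mathcal U$ and positive on $\mathcal O$. For small $\kappa>0$ we take
\begin{equation}\label{W}
W=\alpha P-\kappa\Phi .
\end{equation}
Let $\vartheta$ be smooth and compactly supported, with $0\le\vartheta(u)\le u^2$ and $\vartheta(u)=u^2$ for $|u|\le r$. Put
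\[
g_\tau=-\kappa\Phi+\tau\vartheta(u),\qquad \tau_0=\kappa\,\frac{\langle\Phi(j\varphi_0)\rangle}{\langle\varphi_0^2\rangle}>0 .
\]
For $0\le\tau\le2\tau_0$ we have $\delta=O(\kappa)$ and $\mu=0$, and the comparison principle applies to $F=f_\tau$. By (\ref{eg}),
\[
e_{g_\tau}=(\tau-\tau_0)\langle\varphi_0^2\rangle+O(\kappa^2).
\]
This continuous function has a first zero $\tau_c=\tau_0+O(\kappa^2)$. Below $\tau_c$ it is negative, which proves (B). At $\tau_c$ the energy is at least $-O(N^{d-1})$. Since $f_\tau=f_{\tau_c}+(\tau-\tau_c)u^2$, statement (A) follows.

ii) Let $F$ satisfy (\ref{open}). Take a smooth radial cutoff $0\le\chi\le1$, equal to $1$ for $|z|\le r$ and supported in $|z|<2r$, and put
\[
g=g_\tau+\chi(F-f_\tau)-(1-\chi)\varepsilon' .
\]
Then $F\ge f_*$, with equality for $|z|\le r$, and $\mu\ge-\varepsilon'$. As $\varepsilon'\to0$, $e_g$ tends to $e_{g_\tau}<0$. So the comparison principle applies for small $\varepsilon'$.

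To obtain polynomials, approximate $f_\tau$ in $C^{10}(|z|\le4r)$ by a polynomial $F_1$, and make $F_1$ isotropic by averaging over $O(d)$. Set $F=F_1+(|z|/3r)^{2n}$. The added term is nonnegative and convex, and it tends to zero in $C^{10}(|z|\le2r)$ as $n\to\infty$. For large $n$ and $|z|\ge4r$ it dominates $F_1$ and $f_\tau$, and its Hessian dominates that of $F_1$. Since $f_\tau$ is uniformly convex in $H$, so is $F$, and (\ref{open}) holds. This proves (C).

\textit{e) Plane groups and space groups}

Up to conjugacy, every finite subgroup of $GL_2(\mathbb Z)$ lies in the point group of the square or the hexagonal lattice. Every finite subgroup of $GL_3(\mathbb Z)$ lies in the point group of one of the three cubic lattices or of the hexagonal lattice, whose axial ratio is arbitrary \cite{Tah}. Given $\Gamma$, we can therefore choose the metric so that its reciprocal lattice $\Lambda^*$ is one of these six. The point group $\hat G\supset G$ of $\Lambda^*$ contains $-I$ and is generated by reflections. Fix one of its open chambers and a vector $v$ in it. For $k$ in the chamber, $k\cdot v>Rk\cdot v$ for all $R\ne I$ in $\hat G$.

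i) We first find a set $\mathcal K\subset\Lambda^*$, on one sphere about the origin, with three properties:
\begin{itemize}
\item it is a union of free orbits of $\hat G$;
\item it generates $\Lambda^*$;
\item a quadratic polynomial that vanishes at its points in the chamber vanishes on the whole sphere.
\end{itemize}

In the plane take $\Lambda^*=\mathbb Z[i]$ with $\varpi=2+i$, or $\Lambda^*=\mathbb Z[e^{i\pi/3}]$ with $\varpi=2+e^{i\pi/3}$. The numbers $\varpi$ and $\bar\varpi$ are non-associate primes. By unique factorization, the numbers $\varpi^a\bar\varpi^{9-a}$ with $0\le a\le9$ lie off the mirrors and belong to five distinct orbits. These orbits lie on one circle. They generate $\Lambda^*$ because $\varpi^9$ and $\bar\varpi^9$ are coprime. A quadratic polynomial with five zeros on a circle vanishes on it.

For the hexagonal lattice in space take $\mathbb Z[e^{i\pi/3}]\times\mathbb Z$, with squared length $|w|^2+3\cdot7^9h^2$ for the point $(w,h)$. Let $\mathcal K$ consist of
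\[
(5w,\pm1),\qquad(4w,\pm2),\qquad(w,\pm3),
\]
where $w$ runs over the planar hexagonal set just constructed. All these points have squared length $28\cdot7^9$. Since $1-e^{i\pi/3}$ is a unit, the differences of the points $(w,3)$ generate the basal plane, and then $(5w,1)$ supplies the remaining direction. A quadratic polynomial that vanishes at the chamber points vanishes on three parallel circles. It therefore has six zeros on every great circle through the poles, and vanishes on the sphere.

For the cubic lattices let $n=1,2$ or $3$. Rational points are dense on the sphere $|k|^2=n$. Choose finitely many of them in the chamber with the third property. Multiply them by their least common denominator $s$, and take their orbits. A prime dividing all the resulting coordinates cannot divide $s$, by minimality of $s$. Its square would then divide $n$, which is impossible. So these coordinates have no common factor, and sign changes and permutations show that the generated lattice contains $2\mathbb Z^3$.

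The number $s$ is odd, since three squares can sum to a multiple of four only if all are even. Hence every $k\in\mathcal K$ has exactly $n$ odd coordinates. The generated lattice is thus simple, face-centered or body-centered cubic for $n=1,2,3$, respectively.

ii) Rescale so that $\mathcal K$ lies on the unit sphere. Let $E$ be the space of real $\Gamma$-invariant functions $\sum_{k\in\mathcal K}c_ke^{ik\cdot x}$. All of them solve $\Delta\varphi+\varphi=0$. The space $E$ contains the real and imaginary parts of
\[
\psi_k(x)=\sum_\gamma e^{ik\cdot\gamma x},
\]
where $\gamma$ runs over $\Gamma$ modulo translations.

A quadratic polynomial without constant term that vanishes on the sphere is zero. So we can choose $d(d+3)/2$ chamber points $k_l\in\mathcal K$ with $\det(k_l^\nu)\ne0$, where the multi-index $\nu$ satisfies $1\le|\nu|\le2$. Consider the trigonometric polynomial $\det(\partial^\nu\psi_{k_l})$. Its coefficient at the frequency $\sum_lk_l$ is, up to a phase, $\det(k_l^\nu)$, because every other choice of terms has a smaller projection on $v$. So it is nonzero at some point. At that point the gradient and the Hessian of an element of $E$ can be prescribed freely. Functions with a simple critical point therefore form a nonempty open subset of $E$.

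iii) It remains to exclude additional symmetries. The orbits are free, so the coefficients on different orbits of the group $\pm G$ are independent. For almost every element of $E$ the moduli $|c_k|$ are nonzero and differ between these orbits. The linear part $R$ of a symmetry permutes $\mathcal K$, and so belongs to $\hat G$. It preserves the moduli, and so belongs to $\pm G$.

If $R\in G$, the symmetry differs from an element of $\Gamma$ by a translation. This translation lies in $\Gamma$, because $\mathcal K$ generates $\Lambda^*$. If $R\notin G$, then $-I\notin G$, and the function is invariant under an inversion $x\mapsto t-x$. This determines the phases of all $c_k$, modulo $\pi$, by the $d$ components of $t$. But when $-I\notin G$, each orbit of $\pm G$ carries a free phase, and there are more than $d$ such orbits. So this case occurs only on a set of measure zero. Almost every function in the open set of ii) therefore has symmetry group exactly $\Gamma$, which proves (D).

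We have thus shown that a coupling between a scalar order parameter and its first two derivatives suffices to produce every crystal symmetry in two and three dimensions, starting from the uniform phase. Second order is the lowest at which this is possible for a density convex in the highest derivatives. The crystals are unique ground states in infinite volume, and they require no exact relations among the coefficients. For example, by (C) one may add the quartic terms $\varphi^4$, $\varphi^2|\nabla\varphi|^2$ and $|\nabla\varphi|^4$ of (\ref{LZ}) with any sufficiently small nonnegative coefficients.

This also sharpens the observation of Ref.~\cite{LZ} that a structure does not determine its free energy: each space group belongs to a whole open set of free energies. The coupling (\ref{W}) is adapted to the chosen pattern, and the compactness arguments give no explicit bound on the size of that set or on the degree of the polynomials. The theory is one of mean-field type, without thermal fluctuations. Which symmetries occur within the five-coefficient family (\ref{LZ}) itself is not decided here.

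\end{document}
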